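\documentclass[aps,prl]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{How close can the radiation field come to a Fock state?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find how close the field of a cold, weakly damped cavity can be brought to a Fock
state $|n\rangle$ by any source coupled to it with strength $g$, whatever control and
feedback act on the source. With $\Lambda\simeq 2\kappa(2\bar n_{th}+1)n^{3/2}/3g$, the
least infidelity is asymptotically $\Lambda$ for small $\Lambda$ and large $n$, and the
greatest fidelity is of order $\Lambda^{-1/3}$ for large $\Lambda$. The normalized
variance of a bright field has an attainable floor of order $(\kappa/g)^{1/3}$.
\end{abstract}
\maketitle

Our point of departure is the Munich micromaser [1], in which Rydberg atoms cross a
superconducting cavity one at a time. We use the parameters quoted for it by Nayak [2]:
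atom-field coupling $g=3.9\times10^4~{\rm s}^{-1}$, field damping rate
$\kappa=3.146~{\rm s}^{-1}$ and thermal photon number $\bar n_{th}=0.033$. Let
$N=a^\dagger a$ be the photon number, $P(k)$ its distribution and $m=\langle N\rangle$.
We measure the approach to a Fock state $|n\rangle$ by the fidelity $P(n)$ and by the
normalized variance
\begin{equation}
v=\sqrt{(\langle N^2\rangle-m^2)/m}.
\end{equation}
A Fock state has $P(n)=1$ and $v=0$.

Trapping states of the micromaser [3] would reach these values in a lossless cavity.
Nayak [2] simulated the damped cavity, pumped by randomly arriving excited atoms with a
fixed transit time, and found $v\approx0.5$ near $n=14$. This leaves open what a better
pump can do. Fock states have been approached by timed resonant interactions [4] and by
feedback [5], and many schemes now aim at large $n$ [6,7]. The closest limits we know
of that hold for all protocols are those of Kobayashi and Yamamoto [8], sharpened by
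O'Connor, Ma and Genoni [9]. They bound the instantaneous rate of change of the
fidelity, for any control Hamiltonian of given variance in the target state. At zero
temperature, with variance $g^2(2n+1)$, they give an infidelity of at least order
$n\kappa^2/g^2$ for weak damping, and they cannot exclude $P(n)=1/2$ for any $n$. We
show that for a field driven by atoms the true limit is of first order in $\kappa/g$,
that it grows as $n^{3/2}$, and that $P(n)$ must tend to zero at large $n$.

We keep the reservoir acting at all times. With $\gamma_-=2\kappa(\bar n_{th}+1)$ and
$\gamma_+=2\kappa\bar n_{th}$, the equation of motion is
\begin{equation}
\dot\rho=-i[H,\rho]+\gamma_-a\rho a^\dagger+\gamma_+a^\dagger\rho a
-\tfrac12(\Gamma\rho+\rho\Gamma),\qquad \Gamma=\gamma_-N+\gamma_+(N+1),
\label{master}
\end{equation}
and we allow every Hamiltonian of the form
\begin{equation}
H=a^\dagger[B(t)+f(t)]+a[B^\dagger(t)+f^*(t)],\qquad \|B(t)\|\le g .
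\label{ham}
\end{equation}
Here $B$ acts on the {\it source}, which comprises the atoms and any detectors and
quantum memory. Arbitrary operations and measurements, however fast, may be performed
on the source. The classical drive $f$ has unlimited strength and may depend on the
measurement record. The reservoir is not observed. The Jaynes-Cummings
interaction [10] is the case $B=gS^-$, so all arrival statistics, transit times,
detunings and atomic states, entangled or not, are included. The field starts in
thermal equilibrium and is examined at a time $t$ fixed in advance.

Put $n_-=n$ and $n_+=n+1$, and define
\begin{equation}
\Lambda_\pm=\frac{\gamma_\pm n_\pm^{3/2}}{3g},\qquad \Lambda=\Lambda_-+\Lambda_+,\qquad
L=\Big(\frac{32g}{9\gamma_-}\Big)^{1/3},\qquad \bar L=L+\frac{2}{5L}.
\end{equation}
Our first result is that {\it for all $g,\kappa>0$ and $\bar n_{th}\ge0$, every source,
every $t$ and every $n\ge1$,}
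\begin{align}
1-P(n)&\ge\frac{\Lambda}{1+8\Lambda+\Lambda^2},\label{limit1}\\
P(n)&\le\frac{\bar L}{2\sqrt n}+\frac1{2n},\label{limit2}\\
v^2&\ge\frac{1-\bar L^2/4m}{\bar L^2+3/\sqrt m}\qquad(m\ge1).\label{limit3}
\end{align}
Our second result is that {\it for $\bar n_{th}\le1$ there are protocols which give,
respectively,}
\begin{align}
1-P(n)&\le\Lambda\,(1+Cn^{-2/3}),\label{reach1}\\
P(n)&\ge0.02\,\min(1,L/\sqrt n),\label{reach2}\\
\langle(N-n)^2\rangle&\le Cn/L^2\qquad(n\ge L^2\ge1).\label{reach3}
\end{align}
{\it With $g$ replaced by $g/2$, these values are approached arbitrarily closely with
only one two-level atom in the cavity at a time.} The constant $C$, and those implied
by $O(\cdot)$ below, are absolute.

Thus the least infidelity is $\Lambda[1+O(\Lambda)+O(n^{-2/3})]$, with its exact
coefficient. Since $L/\sqrt n=(32/27\Lambda_-)^{1/3}$, the greatest fidelity for
$n\ge L^2\ge1$ is of order $\Lambda^{-1/3}$. For $m\ge\bar L^2\gg1$ the least $v$ is of
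order $1/L$.

The size of $\Lambda$ can be understood as follows. In a time $s$ the source changes
the operator $a$ by at most $gs$. If a photon leaks out a time $s$ before the end, an
error amplitude $\sqrt n-gs$ is therefore beyond repair, and
$\gamma_-\int_0^{\sqrt n/g}(\sqrt n-gs)^2ds=\Lambda_-$. The proof makes this exact by
showing that $a(t)$ is close to an operator of the reservoir. Subtracting a reservoir
operator in a purified state is an idea from noisy quantum metrology [11], and an
exponent $2/3$ like that of $v^2$ occurs in the tracking of a diffusing phase [12].

We represent all operations on the source by unitaries on a larger source, and use the
input-output form of Eq.~(\ref{master}) [13]. In the Heisenberg picture, with a pure
total state $\Psi$,
\begin{equation}
\dot a=-\kappa a-i(B+f)-\sqrt{\gamma_-}\,\xi_-+\sqrt{\gamma_+}\,\xi_+^\dagger,\qquad
\zeta_-=\xi_-+\sqrt{\gamma_-}\,a,\qquad \zeta_+=\xi_++\sqrt{\gamma_+}\,a^\dagger .
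\label{langevin}
\end{equation}
The inputs $\xi_\pm$ are independent fields with
$[\xi_\pm(s),\xi_\pm^\dagger(s')]=\delta(s-s')$ and $\xi_\pm(s)\Psi=0$. The outputs
$\zeta_\pm$ obey the same commutation relations. For $s<t$ they commute with every
operator of the cavity and the source at time $t$. The values $f(s)$ are functions of a
classical record, of which a copy may be kept until time $t$. Hence they and their
conjugates commute with each other, with the outputs and with the cavity operators at
time $t$.

Choose $\tau>0$. Equilibrium is stationary, so we may prefix an idle period and assume
that Eq.~(\ref{langevin}) holds on $[t-\tau,t]$. On this interval let
$h(s)=[1-(t-s)/\tau]^2$ and $w=\dot h+\kappa h$. Then
\begin{equation}
\epsilon\equiv g\!\int\! h=\frac{g\tau}3,\qquad
W\equiv\int\! w^2=\frac4{3\tau}+\kappa+\frac{\kappa^2\tau}5,\qquad
2\!\int\! wh=1+2\kappa\!\int\! h^2 .
\label{integrals}
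\end{equation}
Integrating $d(ha)/ds$ and using $\gamma_--\gamma_+=2\kappa$, we get
\begin{equation}
a(t)=\int\! wa+E+Z_0,\qquad E=-i\!\int\! hB,\qquad
Z_0=\int\! h\,(-if-\sqrt{\gamma_-}\,\zeta_-+\sqrt{\gamma_+}\,\zeta_+^\dagger),
\end{equation}
where $\|E\|\le\epsilon$. Either output relation can be used to eliminate $\int wa$.
With $Z_-=Z_0+\gamma_-^{-1/2}\int w\zeta_-$ and
$Z_+=Z_0+\gamma_+^{-1/2}\int w\zeta_+^\dagger$, this gives
\begin{equation}
A_-\equiv a(t)-Z_-=E-\gamma_-^{-1/2}\!\int\! w\xi_-,\qquad
A_+\equiv a(t)-Z_+=E-\gamma_+^{-1/2}\!\int\! w\xi_+^\dagger .
\end{equation}
(If $\gamma_+=0$, then $A_+$ is not needed.) The operators $Z_\pm$ commute with all
cavity operators at time $t$. By the last of Eqs.~(\ref{integrals}),
\[
[A_-,A_-^\dagger]=1+[Z_-,Z_-^\dagger]
=1+\int\!\Big(\frac{w}{\sqrt{\gamma_-}}-\sqrt{\gamma_-}\,h\Big)^2-\gamma_+\!\int\! h^2
=\frac W{\gamma_-},
\]
and in the same way $[A_+^\dagger,A_+]=W/\gamma_+$. Since the inputs annihilate $\Psi$,
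\begin{equation}
\|A_-\Psi\|\le\epsilon,\quad \|A_-^\dagger\Psi\|^2\le\epsilon^2+\frac W{\gamma_-};\qquad
\|A_+^\dagger\Psi\|\le\epsilon,\quad \|A_+\Psi\|^2\le\epsilon^2+\frac W{\gamma_+}.
\label{norms}
\end{equation}
Now take the cavity operator $Y=\sum_{k\ge0}y_k|k+1\rangle\langle k|$ at time $t$, with
real $y_k$. For $A=A_\pm$ we have
$\langle[a,Y]\rangle=\langle[A,Y]\rangle
=\langle A^\dagger\Psi|Y\Psi\rangle-\langle Y^\dagger\Psi|A\Psi\rangle$. The Schwarz
inequality gives
\begin{equation}
\Big|\sum_ky_k\sqrt{k+1}\,[P(k)-P(k+1)]\Big|\le
\|A^\dagger\Psi\|\Big[\sum_ky_k^2P(k)\Big]^{1/2}
+\|A\Psi\|\Big[\sum_ky_k^2P(k+1)\Big]^{1/2}.
\label{key}
\end{equation}
The three limits follow from three choices of $y_k$.

To prove Eq.~(\ref{limit1}), use $A_\pm$ with $\tau=\sqrt{n_\pm}/g$, so that
$\epsilon=\sqrt{n_\pm}/3$. Let $y_k$ have a single nonzero entry, at $k=n-1$ for $A_-$
and at $k=n$ for $A_+$. Then
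\begin{equation}
\sqrt{n_\pm}\,[P(n)-P(n\pm1)]\le\epsilon\sqrt{P(n)}
+(\epsilon^2+W/\gamma_\pm)^{1/2}\sqrt{P(n\pm1)} .
\label{neighbour}
\end{equation}
We have $W\le(4/3\tau)(1+2\kappa\tau/5)^2$ and
$2\kappa\tau/5\le(3\sqrt2/5)\Lambda_-\le0.85\Lambda$. Therefore
\[
\epsilon^2+\frac W{\gamma_\pm}\le\frac{4n_\pm}{9\Lambda_\pm}
\Big[\frac{\Lambda}4+(1+0.85\Lambda)^2\Big]\le\frac{4n_\pm}{9\Lambda_\pm}(1+\Lambda)^2 .
\]
Write $\delta=1-P(n)$. Since $P(n\pm1)\le\delta$ and $\sqrt{P(n)}\le1-\delta/2$,
\[
P(n)-P(n\pm1)-\tfrac13\sqrt{P(n)}\ge\tfrac23\big(1-\tfrac{11}4\delta\big).
\]
Inserting both estimates in Eq.~(\ref{neighbour}), and using
$[\max(1-x,0)]^2\ge1-2x$, we find
\[
P(n\pm1)\ge\Lambda_\pm\big(1-\tfrac{11}2\delta\big)/(1+\Lambda)^2 .
\]
The two left sides add up to at most $\delta$. Hence
$\delta(1+\frac{15}2\Lambda+\Lambda^2)\ge\Lambda$, which implies Eq.~(\ref{limit1}).

For the other two limits use $A_-$ with $\tau=3L/4g$. Then $\epsilon=L/4$, and
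$\kappa\le\gamma_-/2$ gives
\[
\epsilon^2+\frac W{\gamma_-}\le\frac{9L^2}{16}+\frac12+\frac2{15L^2}
\le\Big(\frac{3L}4+\frac2{5L}\Big)^2 .
\]
So $\|A_-\Psi\|+\|A_-^\dagger\Psi\|\le\bar L$. Choose $y_k=-\sqrt{k+1}/n$ for $k<n$ and
$y_k=1/\sqrt{k+1}$ for $k\ge n$. All $|y_k|$ are at most $1/\sqrt n$, and summation by
parts turns Eq.~(\ref{key}) into
\[
2P(n)-\frac1n\sum_{k<n}P(k)\le\frac{\bar L}{\sqrt n}.
\]
This proves Eq.~(\ref{limit2}).

Next choose $y_k=k+\frac12-m$. The right side of Eq.~(\ref{key}) is at most
$\bar L(mv^2+\frac14)^{1/2}$. The sum on the left is the mean of $r_k/2+(k-m)/r_k$,
where $r_k=\sqrt k+\sqrt{k+1}$. Now
\[
\frac{r_k}2\ge\sqrt k\ge\sqrt m+\frac{k-m}{2\sqrt m}-\frac{(k-m)^2}{2m^{3/2}},\qquad
\frac{k-m}{r_k}\ge\frac{k-m}{r_m}-\frac{(k-m)^2}m .
\]
The estimate of $\sqrt k$ is the inequality $x(x-1)^2(x+2)\ge0$ for $x=\sqrt{k/m}$. The
second estimate holds because $1/r_k$ is positive, decreasing and convex with $r_0=1$,
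so its chords from $m$ have slopes between $-1/m$ and $0$. Averaging, we obtain for
$m\ge1$
\[
\sqrt m-\tfrac32v^2\le\bar L\,(mv^2+\tfrac14)^{1/2}.
\]
It follows that $1-3v^2/\sqrt m\le\bar L^2(v^2+1/4m)$, which is Eq.~(\ref{limit3}).

We now construct the protocols. From here on $\bar n_{th}\le1$, that is,
$\gamma_+\le\gamma_-/2$. Let $\psi(s)$ be the state that a protocol would produce from
a pure initial state without the reservoir. Then damping lowers the probability of any
final event by at most
\begin{equation}
\int\|\Gamma\psi(s)\|\,ds .
\label{cost}
\end{equation}
Indeed, by Duhamel's formula $\rho-|\psi\rangle\langle\psi|$ is the time integral of the
damping terms of Eq.~(\ref{master}), evaluated on $|\psi(s)\rangle\langle\psi(s)|$ and
propagated to the end. The two jump terms are positive, and the remaining term has
trace norm at most $\|\Gamma\psi(s)\|$.

For Eq.~(\ref{reach1}) we first empty the cavity. Send in atoms in the lower state, one
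directly after another, with independent transit times uniform on $[0,\pi/g]$. (The
times are drawn beforehand, and the start is delayed so that this stage ends at a fixed
time.) The field remains diagonal in $N$. During a transit $M=N+S^+S^-$ obeys
$d\langle M\rangle/dt=\gamma_+-2\kappa\langle N\rangle$, and replacing an atom cannot
raise $\langle M\rangle$. Hence $\langle N\rangle\le\langle M\rangle\le\bar n_{th}+1\le2$
at all times. If atom $j$ leaves excited with probability $e_j$, it raises
$\langle N\rangle$ by at most $\pi\gamma_+/g-e_j$. So among the first $j_0$ atoms there
is one with $e_j\le\pi\gamma_+/g+1/j_0$. Without damping, an atom that meets $k\ge1$
photons leaves excited with probability
$\frac12-\sin(2\pi\sqrt k)/4\pi\sqrt k>0.4$. By Eq.~(\ref{cost}), the field met by atom
$j$ thus satisfies
\[
e_j\ge0.4\,[1-P(0)]-(2\gamma_-+3\gamma_+)\pi/g .
\]
Taking $j_0$ large and stopping before that atom, we have
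$1-P(0)\le32\gamma_-/g=O(\Lambda n^{-3/2})$.

From the vacuum one can add photons singly [4], giving the $k$th excited atom the
transit time $\pi/2g\sqrt k$. By Eq.~(\ref{cost}) the error is at most
\begin{equation}
\frac{\pi}{2g}\sum_{k=1}^n\frac{\gamma_-k+\gamma_+(k+1)}{\sqrt k}
=\pi\Lambda\,[1+O(1/n)] .
\label{single}
\end{equation}
This proves Eq.~(\ref{reach1}) for bounded $n$. To remove the factor $\pi$ at large $n$
we send a wave packet up the photon ladder. This resembles ballistic transfer in spin
chains [14], but our transfer must be exact, because $\Lambda$ may be arbitrarily small.
Let the source have levels $|0\rangle,\dots,|n\rangle$ and start in $|n\rangle$, and let
$B=\sum_{k=1}^nb_k(t)|n-k\rangle\langle n-k+1|$ with $0\le b_k\le g$. Then
$\psi=\sum_k(-i)^ku_k|k\rangle|n-k\rangle$, where
\begin{equation}
\dot u_k=J_ku_{k-1}-J_{k+1}u_{k+1},\qquad J_k=\sqrt k\,b_k .
\label{chain}
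\end{equation}
For an integer $d\ge3$ consider the normalized packet
\[
u_k=\sqrt{8/3d}\,\sin^2[\pi(k-x)/d]\quad(x<k<x+d),\qquad u_k=0\quad\text{otherwise}.
\]
For noninteger $x$ it occupies $d$ sites $k_1,\dots,k_2$. Put $q=2\pi/d$ and
$J=\dot x\,q/(2\sin q)$. Differentiation gives $\dot u_k=J(u_{k-1}-u_{k+1})$ on these
sites, provided $k_1$ and $k_2$ are read as neighbours. So the packet solves
Eq.~(\ref{chain}) exactly if
\begin{equation}
J_k=J\Big(1-\frac{u_{k_1}u_{k_2}}{u_{k-1}u_k}\Big)\quad(k_1<k\le k_2),\qquad
J_k=0\quad\text{otherwise}.
\end{equation}
The two end amplitudes are the smallest, so $0\le J_k\le J$. We may therefore take
$J=g\sqrt x$ and move $x$ from $0$ to $n-d$. With $\gamma=\gamma_-+\gamma_+$, this adds
to Eq.~(\ref{cost}) at most
\[
\frac q{\sin q}\int_0^n\frac{\gamma(x+d+1)}{2g\sqrt x}\,dx
=\frac{\gamma n^{3/2}}{3g}\,[1+O(d^{-2})+O(d/n)] .
\]
The packet is formed at the start, and gathered into the site $n$ at the end, by
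switching on at most $d$ bonds in turn, bond $k$ for a time at most $\pi/2g\sqrt k$. For
$d\le n/2$ these two stages add $O(\gamma d\sqrt n/g)$. The choice
$d=\lceil n^{1/3}\rceil$ proves Eq.~(\ref{reach1}).

For Eqs.~(\ref{reach2}) and (\ref{reach3}) we prepare a state of about $L^2$ photons and
then displace it with a short pulse $f$. Let $D(z)$ be the displacement operator and
$|n_z\rangle=D^\dagger(z)|n\rangle$. For $k\le n$ one has [15]
\[
|\langle k|n_z\rangle|^2=\frac{k!}{n!}\,|z|^{2(n-k)}e^{-|z|^2}
\big[L_k^{(n-k)}(|z|^2)\big]^2 ,
\]
and the left side is symmetric in $k$ and $n$. By the orthogonality and the recurrence
relation of the Laguerre polynomials, $|\langle k|n_z\rangle|^2d^2z/\pi$ is a probability
measure under which
\begin{equation}
|z|^2\ \text{ has mean }\ n+k+1\ \text{ and variance }\ 2nk+n+k+1 .
\label{moments}
\end{equation}

Let $K=\min(n,\lfloor L^2/9\rfloor)$ and $Q(z)=\sum_{k\le K}|\langle k|n_z\rangle|^2$. By
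Eq.~(\ref{moments}), $Q/(K+1)$ is a probability density in the variable $|z|^2$ with
variance
\[
n(K+1)+1+K(K+8)/12\le2n(K+1).
\]
A density with variance $\sigma^2$ has maximum at least $1/\sqrt{12}\,\sigma$, so
$Q(z)\ge[(K+1)/24n]^{1/2}$ for some $z$. Let $\phi$ be the normalized projection of this
$|n_z\rangle$ on $N\le K$. Take as the source an oscillator $c$ cut off at $K$ quanta, and
$B=gc/\sqrt K$. In a time $\pi\sqrt K/2g$ it transfers any state to an empty lossless
cavity, up to known phases, and we use it to transfer $\phi$. (For $K=0$ this step is
omitted.)

The equilibrium field is empty with probability at least $1/2$. The part of its
evolution without jumps, generated by $H-i\Gamma/2$, stays in $N\le K$. It differs from
$\psi$ in norm by at most
\[
\tfrac12\int\|\Gamma\psi\|\,ds\le\frac{\pi\gamma_-K^{3/2}}{2g}\le\frac{16\pi}{243}<0.21 .
\]
All other contributions to $\rho$ are positive, and
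$\langle n_z|=\sqrt Q\,\langle\phi|$ on $N\le K$. After the displacement $D(z)$ we
therefore have $P(n)\ge\frac12(0.79)^2Q$. As $K+1\ge\min(n,L^2/9)$, this proves
Eq.~(\ref{reach2}).

Equation (\ref{reach3}) requires control of the runs with jumps as well. For bounded $L$
the displaced equilibrium state suffices, so let $L$ be large and now put
$K=\lceil L^2\rceil$. Take $B=\lambda c$ with $\lambda=g/\sqrt{2K}$ and $c$ cut off at
$2K$ quanta. Let it act for a time $t_0=\pi/2\Omega$, where
$\Omega^2=\lambda^2-\kappa^2/4$. Note that $\kappa t_0=O(1/K)$.

We first ignore the cutoff. The Langevin equations are then linear and give
$a(t_0)=-i\sqrt\eta\,c(0)+\sqrt{1-\eta}\,a_{th}$. Here $a_{th}$ is an independent thermal
mode with $\bar n_{th}$ photons, and $\eta=(\lambda/\Omega)^2e^{-\kappa t_0}=1-O(1/K)$.
Put $n'=\lceil n/\eta\rceil$, $N_z=D^\dagger(z)ND(z)$ and
$\phi_z=F(N)|n'_z\rangle$, where $F(k)=\max(K+1-k,0)$. Since
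$(N_z-n')\phi_z=[za^\dagger+z^*a,F(N)]\,|n'_z\rangle$,
\[
\|(N_z-n')\phi_z\|^2\le2|z|^2\sum_{k=0}^K(k+1)
\big(|\langle k|n'_z\rangle|^2+|\langle k+1|n'_z\rangle|^2\big).
\]
By Eq.~(\ref{moments}) the integral of the right side over $d^2z/\pi$ is at most
$(K+1)(K+2)(2n'+2K+3)$. The integral of $\|\phi_z\|^2$ is $(K+1)(K+2)(2K+3)/6$. Hence
there are a $z$ and a unit vector $\phi$ with at most $K$ quanta such that
\begin{equation}
\|(N_z-n')\phi\|^2\le6+6n'/K=O(n/K).
\label{narrow}
\end{equation}
Prepare the source in $i^{c^\dagger c}\phi$ and displace the field at the end by
$\sqrt\eta\,z$. The result is the state $D(z)\phi$ sent through a thermal attenuator of
transmission $\eta$. For $k$ input photons, the output number of this attenuator has
mean $\eta k+O(1)$ and variance $\eta(1-\eta)(2\bar n_{th}+1)k+O(1)$. With
Eq.~(\ref{narrow}) this gives $\langle(N-n)^2\rangle=O(n/K)$.

It remains to restore the cutoff. Both Hamiltonians conserve $M=N+c^\dagger c$. They
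agree on $M\le2K$ and differ by $O(\lambda M)$ elsewhere. The damping terms act on the
observable $(3/2)^M$ as multiplication by
$\frac12[\gamma_+(N+1)-\frac23\gamma_-N]\le\gamma_+/2$. So
$\langle(3/2)^M\rangle=O((3/2)^K)$ in both evolutions up to time $t_0$. By Duhamel's
formula the two final states then differ in trace norm by $O(K(2/3)^{K/2})$.
Equation (\ref{narrow}) implies $|z|^2=n'+O(\sqrt{nK})$. Together with the exponential
moment, this gives $\langle(N-n)^4\rangle=O(n^2K^2)$ in both states after the
displacement. By the Schwarz inequality, the cutoff changes $\langle(N-n)^2\rangle$ by
$O(nK^{3/2}(2/3)^{K/4})=O(n/K)$. This proves Eq.~(\ref{reach3}).

Each of these finite-level sources can be imitated by one atom and a memory that is
not coupled to the field. By the singular value decomposition, $B/g=(U_1+U_2)/2$ with
unitaries $U_1,U_2$, which we let act on the memory. Conjugation by an atomic flip and
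by a $U_j$ controlled by the atom turns $gS^-$ into any of the four operators
$gS^\pm\otimes U_j$. Cycling rapidly through them yields their average,
$\frac12(S^++S^-)\otimes B$, by the Trotter formula [16]. The moments of $N$ converge
too, since on a finite time interval all of them are bounded uniformly in the cycling
rate. With the atom in the eigenstate $S^++S^-=1$, the field sees the coupling $B/2$.
This completes the proof of the second result.

Detecting the outgoing atoms might seem to offer a way around the limits, if one
accepts whichever photon number the measurements indicate, as in Ref.~[7]. Suppose that
on the record $r$ the apparatus announces a number $n_r\ge n$. The projectors $\Pi_r$ on
the records commute with $Z_\pm$. So Eq.~(\ref{key}) holds for $Y=\sum_r\Pi_rY_r$, with
sums over the joint distribution of $r$ and $k$. In the proof of Eq.~(\ref{limit1}), give
the entry at $k=n_r-1$ the value $(n/n_r)^{1/2}$ and the entry at $k=n_r$ the value
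$[(n+1)/(n_r+1)]^{1/2}$. In the proof of Eq.~(\ref{limit2}), use the sequence belonging to
$n_r$. Both proofs then go through unchanged, with $P(n)$ read as the probability that
the announcement is correct.

For the Munich parameters, Eq.~(\ref{limit1}) gives $1-P(14)\ge2.9\times10^{-3}$ for every
way of pumping. By Eq.~(\ref{single}), fourteen timed atoms give $1-P(14)<10^{-2}$ from
the vacuum, and hence $P(14)>0.95$ from equilibrium. The reservoir therefore permits a
good approximation to the state studied in Ref.~[2]. It forbids large Fock states: here
$\bar L\approx27.75$, so $P(n)<1/2$ for every $n\ge780$, and $v>0.03$ whenever $m\ge780$.

In conclusion, a source of strength $g$ can produce a good Fock state only up to a photon
number of order $(g/\kappa)^{2/3}$, and it cannot produce an exact one with $n\ge1$ even
at zero temperature. To do better one must leave the setting of Eqs.~(\ref{master}) and
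(\ref{ham}), for example by using an intrinsic Kerr nonlinearity [17], by detecting the
lost photons or by discarding runs. For a single two-level atom we have placed the
least infidelity asymptotically between $\Lambda$ and $2\Lambda$; its exact coefficient
remains open.\\

\noindent{\bf References:}\\
\noindent [1] B. T. H. Varcoe, S. Brattke, M. Weidinger, and H. Walther, Nature
{\bf 403}, 743 (2000); S. Brattke, B. T. H. Varcoe, and H. Walther, Phys. Rev. Lett.
{\bf 86}, 3534 (2001).\\
\noindent [2] N. Nayak, arXiv:quant-ph/0308077 (2003).\\
\noindent [3] P. Filipowicz, J. Javanainen, and P. Meystre, Phys. Rev. A {\bf 34}, 3077
(1986); J. Opt. Soc. Am. B {\bf 3}, 906 (1986).\\
\noindent [4] C. K. Law and J. H. Eberly, Phys. Rev. Lett. {\bf 76}, 1055 (1996);
M. Hofheinz {\it et al.}, Nature {\bf 454}, 310 (2008).\\
\noindent [5] C. Sayrin {\it et al.}, Nature {\bf 477}, 73 (2011); X. Zhou {\it et al.},
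Phys. Rev. Lett. {\bf 108}, 243602 (2012).\\
\noindent [6] M. Uria, P. Solano, and C. Hermann-Avigliano, Phys. Rev. Lett. {\bf 125},
093603 (2020); X. Deng {\it et al.}, Nat. Phys. {\bf 20}, 1874 (2024); S. Austin,
Z.-Y. Wei, K. Srinivasan, and A. V. Gorshkov, arXiv:2607.14239 (2026).\\
\noindent [7] C.-y. Zhang and J. Jing, arXiv:2606.01341 (2026).\\
\noindent [8] K. Kobayashi and N. Yamamoto, arXiv:1905.12250 (2019).\\
\noindent [9] E. O'Connor, H. Ma, and M. G. Genoni, arXiv:2503.19151 (2025).\\
\noindent [10] E. T. Jaynes and F. W. Cummings, Proc. IEEE {\bf 51}, 89 (1963).\\
\noindent [11] B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. {\bf 7},
406 (2011); C. L. Latune, B. M. Escher, R. L. de Matos Filho, and L. Davidovich,
arXiv:1210.3316 (2012).\\
\noindent [12] D. W. Berry, M. J. W. Hall, and H. M. Wiseman, Phys. Rev. Lett. {\bf 111},
113601 (2013).\\
\noindent [13] C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985);
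R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. {\bf 93}, 301 (1984).\\
\noindent [14] T. J. G. Apollaro, L. Banchi, A. Cuccoli, R. Vaia, and P. Verrucchi,
arXiv:1203.5516 (2012).\\
\noindent [15] K. E. Cahill and R. J. Glauber, Phys. Rev. {\bf 177}, 1857 (1969).\\
\noindent [16] H. F. Trotter, Proc. Amer. Math. Soc. {\bf 10}, 545 (1959).\\
\noindent [17] M. Li {\it et al.}, arXiv:2601.05118 (2026).
\end{document}
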